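\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,color}
\usepackage[title]{appendix}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\definecolor{boxback}{gray}{0.95}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Diffusion maps for degenerate It\^o processes:\\ optimal rates and spectral convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a diffusion map for the backward and forward generators of an It\^o diffusion with arbitrary, possibly degenerate, noise. It uses $m$ random points on an unknown closed manifold of unknown dimension $d$, and the sampling density only has to be bounded above and below. If $k$ is the smallest rank of the diffusion matrix, the uniform error is of order $(\log m/m)^{2/(2d-k)}$. No Markov generator on the same points achieves a smaller order, provided that $k\ge1$ or the drift is nonzero at some zero of the diffusion matrix. Under H\"ormander's bracket condition the spectrum converges as well, without spurious eigenvalues, and eigenspaces and semisimple eigenvalues converge at the same rate. This removes the non-degeneracy assumption from the convergence theorem of Banisch, Trstanova, Bittracher, Klus and Koltai.
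\end{abstract}

\section{Introduction}

A point cloud in Euclidean space can be studied through a Markov chain that jumps between nearby points. If the points fill a manifold $\M$ and the jumps are short, then the generator of the chain resembles a differential operator, and its leading eigenvectors provide coordinates, clusters and time scales. Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} realize this idea with isotropic kernels.

Berry and Sauer \cite{BS} built a prescribed drift and diffusion matrix into the kernel. Banisch, Trstanova, Bittracher, Klus and Koltai \cite{BTBKK} then removed the influence of the sampling density. Their local kernel diffusion map (LKDmap) converges pointwise to the backward and forward generators of a given It\^o process. Their theorem gives no rate in the sample size $m$ and does not cover eigenvalues. It also needs a positive definite diffusion matrix, and they name degenerate noise as a case that the method cannot treat.

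The quantitative theory of such kernels concerns elliptic operators. In dimension $d$, the pointwise bias and variance found by Singer \cite{Si} balance at the rate $m^{-2/(d+6)}$. Error bounds for local kernels were given by Gilani and Harlim \cite{GH}, and for the target measure variant by Sule, Evans and Cameron \cite{SEC}. For self-adjoint graph Laplacians, Garc\'ia Trillos, Li and Venkatraman \cite{GLV} obtain eigenpairs at the rate $m^{-2/(d+4)}$, up to logarithms; see also \cite{AV} for Poisson clouds and \cite{CW} for semigroups. In the degenerate case, Lebeau and Michel \cite{LM} analyze the spectrum of a reversible hypoelliptic random walk, but their walk moves on the whole manifold and not on a sample.

A second line of work prescribes the moments of the jumps instead of the kernel \cite{KD}. Nonnegative weights then require wide stencils near degeneracy \cite{MW,Re}; for point clouds see \cite{Fr,FO}. Seibold \cite{Se} computes such weights by linear programming. The work closest to our construction is that of Ye and Tian \cite{YT}, who do so on ellipsoidal neighborhoods, for uniformly elliptic equations in Euclidean domains. Jiang, Li, Yan and Harlim \cite{JLYH} combine local regression with linear optimization on unknown manifolds.

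In this article, we join the two approaches and prove three results. First, a moment matched diffusion map approximates both generators of any It\^o process on $\M$ at the rate $(\log m/m)^{2/(2d-k)}$, where $k$ is the smallest rank of the diffusion matrix. Second, this rate is optimal among all Markov generators on the data. Third, the spectrum converges whenever H\"ormander's condition holds, with no assumption of reversibility. We are not aware of an earlier determination of this rate for degenerate noise, or of an earlier spectral convergence theorem for general H\"ormander operators on point clouds.

Section \ref{sec:setting} fixes the setting and recalls LKDmap. Section \ref{sec:mm} contains the construction and its convergence theorem, Section \ref{sec:lower} the lower bound, and Section \ref{sec:spec} the spectral theorem. Examples follow in Section \ref{sec:ex}. All proofs are in the appendices.

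\section{Diffusion maps for local kernels}\label{sec:setting}

Let $\M\subset\R^N$ be a compact smooth submanifold without boundary, of dimension $d\geq1$. The data $x_1,\dots,x_m$ are independent samples from a measurable density $q$ on $\M$ with $0<q_-\le q\le q_+<\infty$. None of $\M$, $d$ and $q$ is known. Following \cite{BTBKK}, we write $[f]=(f(x_1),\dots,f(x_m))^T$. The symbol $\|\cdot\|$ denotes the supremum norm, on $\M$ or on the data. A \emph{Markov generator} is a matrix with nonnegative off-diagonal entries and zero row sums.

Let $b:\M\to\R^N$ be smooth, and let $A$ be a smooth function on $\M$ with values in the symmetric positive \emph{semidefinite} $N\times N$ matrices. Both are known at the data points only. With the Riemannian gradient $\nabla$ and Hessian $\nabla^2$, the backward generator is
\[
\Lo f=b\cdot\nabla f+A:\nabla^2f .
\]
If the equation $dX_t=b\,dt+\sigma\,dW_t$ leaves $\M$ invariant, this is its generator with $A=\frac12\sigma\sigma^T$. Let $P(x)$ be the orthogonal projection onto $T_x\M$. Only $\bar b=Pb$ and $\bar A=PAP$ enter $\Lo$. The forward generator is the adjoint with respect to the volume measure,
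\begin{equation}\label{eq:fwd}
\Lo^*f=(2\tau-\bar b)\cdot\nabla f+A:\nabla^2f+\kappa f,\qquad \tau=\dv\bar A,\quad \kappa=\dv(\tau-\bar b).
\end{equation}
We set
\[
k=\min_{x\in\M}\operatorname{rank}\bar A(x),\qquad \rho_m=\Big(\frac{\log m}{m}\Big)^{2/(2d-k)}.
\]
The rank may vary over $\M$. The non-degenerate case is $k=d$.

LKDmap starts from the kernel
\[
\exp\Big(-(4\ep)^{-1}\big(x-y+\ep b(x)\big)^TA(x)^{-1}\big(x-y+\ep b(x)\big)\Big),
\]
divides its columns by a density estimate and normalizes its rows. By \cite[Theorem 5.1]{BTBKK}, the resulting matrices converge pointwise to $\Lo$ and $\Lo^*$ as $m\to\infty$ and the bandwidths then tend to zero. Three things limit this result.
\begin{itemize}
\item The kernel contains $A^{-1}$.
\item The moments of each row are correct only on average. Their fluctuations are amplified by the division by $\ep$, so a neighborhood needs polynomially many points.
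\item Pointwise convergence does not exclude spurious eigenvalues.
\end{itemize}

\section{Moment matched diffusion maps}\label{sec:mm}

We keep the ellipsoidal neighborhoods of the local kernel, with $A$ replaced by $A+\ep I$, but we choose the weights so that their first three moments are exact. The resulting \emph{moment matched diffusion map} (MMmap) has a scale parameter $\ep$ and a small fixed parameter $\theta$, both in $(0,1)$.

\begin{center}
\colorbox{boxback}{\begin{minipage}{0.96\textwidth}
\begin{center}\textbf{Construction of MMmap}\end{center}
\begin{enumerate}[(i)]
\item Let $\mathcal I_i=\{j:|x_j-x_i|\le\sqrt\ep\}$. Let the columns of $\tilde U_i$ be orthonormal eigenvectors of $|\mathcal I_i|^{-1}\sum_{j\in\mathcal I_i}(x_j-x_i)(x_j-x_i)^T$ for the eigenvalues above $\ep^{3/2}$. For a data vector $v$, fit a polynomial of degree at most four to the values $v_j$ at the points $\tilde U_i^T(x_j-x_i)$, $j\in\mathcal I_i$, by least squares. Call its gradient at zero $g_i(v)$. Let the rows of $J_i$ be these gradients for the $N$ coordinate functions, and set
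\[
U_i=J_i(J_i^TJ_i)^{-1/2},\qquad \hat P_i=U_iU_i^T,\qquad (\hat\nabla v)_i=J_i(J_i^TJ_i)^{-1}g_i(v).
\]
\item Set $B_i=U_i^TA(x_i)U_i+\ep I$ and
\[
\xi_{ij}=(\ep B_i)^{-1/2}U_i^T(x_j-x_i),\qquad \mathcal N_i=\{j:|x_j-x_i|\le\ep^{1/4},\ |\xi_{ij}|\le1\}.
\]
\item Choose weights $p_{ij}\ge\theta/|\mathcal N_i|$, $j\in\mathcal N_i$, that minimize $\sum_jp_{ij}|\xi_{ij}|^4$ subject to
\begin{equation}\label{eq:LP}
\sum_jp_{ij}\xi_{ij}=\sqrt\ep\,B_i^{-1/2}U_i^Tb(x_i),\qquad \sum_jp_{ij}\xi_{ij}^{\otimes2}=2I,\qquad \sum_jp_{ij}\xi_{ij}^{\otimes3}=0.
\end{equation}
\item Let $L_\ep$ be the Markov generator with off-diagonal entries $p_{ij}/\ep$ for $j\in\mathcal N_i$ and zero otherwise.
\item Let $\widehat\dv\,w=\sum_l(\hat\nabla w^l)^l$ for vector-valued data $w$, and apply it to matrices row by row. Put $\hat A_i=\hat P_iA(x_i)\hat P_i$, $\hat b_i=\hat P_ib(x_i)$ and $\hat\tau_i=\hat P_i(\widehat\dv\hat A)_i$. To obtain $L^*_\ep$, repeat (iii) and (iv) with $2\hat\tau_i-\hat b_i$ in place of $b(x_i)$, and add $\widehat\dv(\hat\tau-\hat b)$ to the diagonal.
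\end{enumerate}
\end{minipage}}
\end{center}

Step (i) is local polynomial estimation of tangent spaces, as in \cite{AL,JLYH}. Step (iii) is a linear program of the kind used in \cite{Se,YT}, and any minimizer may be taken. The lower bound on its weights will be needed for the spectrum. No density estimate is required. A regularization $A+\eta I$ already occurs in \cite{BTBKK}, where it guards against noisy coefficients; here $\eta$ equals $\ep$. The next theorem is proved in Appendix \ref{pf:upper}.

\begin{theorem}[Convergence of MMmap]\label{thm:upper}
There is $\theta_0>0$ such that for every $\theta\in(0,\theta_0]$ there are $K,\ep_0,C>0$ with the following property. With probability at least $1-m^{-2}$, the construction is well defined for all $\ep\in[K\rho_m,\ep_0]$, and for all $f\in C^4(\M)$,
\[
\big\|L_\ep[f]-[\Lo f]\big\|+\big\|L^*_\ep[f]-[\Lo^*f]\big\|\le C\ep\|f\|_{C^4}.
\]
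In particular, $\ep=K\rho_m$ gives the rate $(\log m/m)^{2/(2d-k)}$.
\end{theorem}

The exponent comes from the shape of the neighborhoods. At a point of rank $k$, the ellipsoid $\{|\xi|\le1\}$ has $k$ axes of length about $\sqrt\ep$ and $d-k$ axes of length $\ep$. Its volume is of order $\ep^{d-k/2}$, and $\ep\ge K\rho_m$ says that it contains a large multiple of $\log m$ points.

For $k=d$ the error is of second order in the fill distance. In a flat domain this is the order expected of stencils that are exact on cubics, and we do not claim that order as new. For degenerate noise, regularizing and applying a stencil bound in terms of the fill distance and the ellipticity ratio, as in \cite{YT}, would suggest the exponent $1/d$. Theorem \ref{thm:upper} gives a larger exponent whenever $k\ge1$.

\begin{remark}
Suppose that $\Lo=V_0+\sum_aV_a^2$ with smooth vector fields. Smoothness of the stochastic flow gives $\|e^{t\Lo}f\|_{C^4}\le Ce^{Ct}\|f\|_{C^4}$. As $e^{tL_\ep}$ is a contraction, Duhamel's formula and Theorem \ref{thm:upper} yield
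$\|e^{tL_\ep}[f]-[e^{t\Lo}f]\|\le Cte^{Ct}\ep\|f\|_{C^4}$.
\end{remark}

\section{Optimality of the rate}\label{sec:lower}

One may ask whether another kernel, an adaptive bandwidth or long jumps could improve the rate. The following theorem, proved in Appendix \ref{pf:lower}, shows that they cannot. The competing matrix may depend on the sample and on $\M$, $q$, $A$ and $b$ in any way.

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that $k\ge1$, or that $\bar A(x_0)=0$ and $\bar b(x_0)\ne0$ at some point $x_0$. There is $c>0$ such that, with probability tending to one as $m\to\infty$, every real $m\times m$ matrix $L$ with nonnegative off-diagonal entries satisfies
\[
\max_f\big\|L[f]-[\Lo f]\big\|\ge c\rho_m .
\]
The maximum is over the monomials of degree at most four in the coordinates of $\R^N$. The same holds with $\Lo^*$ in place of $\Lo$.
\end{theorem}

Thus $\rho_m$, including its logarithm, is the exact order of the best Markov approximation for each individual operator covered by the theorem. Some condition is needed when $k=0$, as $\Lo=0$ shows. Since the test functions are polynomials, further smoothness of $f$ does not help.

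\section{Spectral convergence}\label{sec:spec}

Consistency alone does not control the spectrum. For example, running two unconnected consistent chains on two halves of the data doubles every eigenvalue. We also need a hypothesis that makes the spectrum of $\Lo$ discrete, and we use the classical one of H\"ormander \cite{Ho}:
\begin{enumerate}
\item[(H)] $\Lo=V_0+\sum_{a=1}^rV_a^2$ for smooth vector fields on $\M$ such that $V_0,V_1,\dots,V_r$ and their iterated Lie brackets span every tangent space.
\end{enumerate}
The drift $V_0$ itself may take part in the span. Every non-degenerate operator satisfies (H): take the columns of $\bar A^{1/2}$ as $V_1,\dots,V_N$. The algorithm does not need to know the vector fields. Under (H), the operators $\Lo$ and $\Lo^*$ on $C(\M)$ have compact resolvents and smooth generalized eigenfunctions.

\begin{theorem}[Spectral convergence of MMmap]\label{thm:spec}
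Assume (H). If $\theta_0$ in Theorem \ref{thm:upper} is small enough, the following holds for every $\theta\in(0,\theta_0]$. Let $\lambda$ be an eigenvalue of $\Lo$ with generalized eigenspace $\mathcal E$ of dimension $n$ and largest Jordan block of size $\nu$. Let $\Gamma$ be a circle around $\lambda$ that encloses no other eigenvalue, and let $\Omega\supset\Gamma$ be a compact subset of the resolvent set of $\Lo$. There are $C,\ep_1>0$ such that, on the event of Theorem \ref{thm:upper} and for all $\ep\in[K\rho_m,\ep_1]$:
\begin{enumerate}[(a)]
\item $L_\ep$ has no eigenvalue in $\Omega$, and $\|(z-L_\ep)^{-1}\|\le C$ for $z\in\Omega$.
\item $L_\ep$ has exactly $n$ eigenvalues $\lambda_1,\dots,\lambda_n$ inside $\Gamma$, counted with algebraic multiplicity, and
\[
\Big|\frac1n\sum_j\lambda_j-\lambda\Big|\le C\ep,\qquad \max_j|\lambda_j-\lambda|\le C\ep^{1/\nu}.
\]
\item If $\Pi_\ep$ is the spectral projection for these eigenvalues, then $\psi\mapsto\Pi_\ep[\psi]$ maps $\mathcal E$ bijectively onto the range of $\Pi_\ep$, and $\|\Pi_\ep[\psi]-[\psi]\|\le C\ep\|\psi\|$.
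\end{enumerate}
The same statements hold for $L_\ep^*$ and $\Lo^*$.
\end{theorem}

The proof is in Appendix \ref{pf:spec}. For a simple eigenvalue and $\ep=K\rho_m$, the eigenvalue and the eigenfunction converge at the rate $\rho_m$, the latter uniformly on the data. If $0$ is simple, the forward statement covers the invariant density. In the non-degenerate case the rate is $(\log m/m)^{2/d}$. This does not contradict the minimax bound $m^{-2/(d+4)}$ of \cite{GLV}, because the operator estimated there depends on the unknown density.

The main ingredient is a H\"older estimate on the point cloud, proved in Appendix \ref{pf:holder}.

\begin{proposition}\label{prop:holder}
Under the assumptions of Theorem \ref{thm:spec} there are $\alpha,C>0$ such that, on the event of Theorem \ref{thm:upper} and for $\ep\in[K\rho_m,\ep_0]$, every data vector $v$ can be written as $v=[F]+w$ with
\[
\|F\|_{C^\alpha(\M)}+\ep^{-\alpha}\|w\|\le C\big(\|v\|+\|L_\ep v\|\big).
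\]
The same holds with $L_\ep^*$ in place of $L_\ep$.
\end{proposition}

There are two difficulties. The chain is not reversible, and we have no control of its invariant measure, so energy methods are not available. Moreover, straight jumps deviate from the curved noise directions by about $\ep$. This creates an irregular error of the same order as the regularization. The minimization in (iii) makes this error small in relative terms, and we absorb it by an induction over scales, in the spirit of \cite{AvL,Ca}. The lower bound on the weights starts the induction.

\section{Examples}\label{sec:ex}

We illustrate the theorems with three degenerate operators.

\paragraph{Active Brownian motion.} On the torus $\mathbb T^3$, let $\Lo=\cos\phi\,\partial_1+\sin\phi\,\partial_2+\partial_\phi^2$. Here $d=3$ and $k=1$. The fields $\partial_\phi$, $V_0$ and $[\partial_\phi,V_0]$ span, so all three theorems apply with $\rho_m=(\log m/m)^{2/5}$.

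\paragraph{Periodically driven flows.} A time-periodic velocity field $v$ with added noise leads to the space-time generator $\partial_t+v\cdot\nabla+\Delta$ on $\mathbb S^1\times\M'$, cf.\ \cite{FK}. Here $k=d-1$, and (H) holds because the drift supplies the time direction. All three theorems apply with $\rho_m=(\log m/m)^{2/(d+1)}$.

\paragraph{Deterministic flows.} If $A=0$ and $\bar b\not\equiv0$, Theorems \ref{thm:upper} and \ref{thm:lower} give the optimal rate $(\log m/m)^{1/d}$. Condition (H) fails for $d\ge2$.

\section{Conclusion}

Once the moments of the jumps are matched, the accuracy of a diffusion map is limited only by the largest holes in the data, measured with ellipsoids adapted to the noise. This gives the optimal rate for degenerate and non-degenerate It\^o processes, and spectral convergence for all H\"ormander operators.

The results have limits. They concern MMmap and say nothing new about the LKDmap matrices themselves. The lower bound is for the generator, and we do not claim that $\rho_m$ is optimal for an individual eigenvalue. The matrix $L_\ep^*$ is not a weighted transpose of $L_\ep$, and $L_\ep$ need not be reversible when $\Lo$ is. The constants $\theta_0$ and $K$ are not explicit. We do not treat boundaries, and we report no numerical experiments.

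\begin{appendices}
\numberwithin{equation}{section}

\section{Preliminaries}

Until Appendix \ref{pf:spec}, the constants $c,C>0$ depend on $\M$, $A$, $b$, $q_\pm$ and the fields in (H), but \emph{not} on $m$, $\ep$ or $\theta$. Except in Appendix \ref{pf:lower}, we assume $K\rho_m\le\ep\le\ep_0\le\theta^2$, where $K$ is large and $\ep_0$ is small depending on $\theta$. We write $\G=\Lo+\ep\Delta$.

\subsection{Sampling and local frames}

The subsets of $\M$ defined by two polynomial inequalities of degree at most two form a class of finite Vapnik--Chervonenkis dimension $V$. Let $q_m$ be the empirical measure. By the relative deviation inequalities \cite[Theorem 5.1]{BBL}, the bound
\[
|q_m(\mathbb S)-q(\mathbb S)|\le t\max\{q_m(\mathbb S),q(\mathbb S)\}^{1/2}
\]
holds for all $\mathbb S$ in the class, except with probability $8(2m+1)^Ve^{-mt^2/4}$. Take $t^2=K_0\log m/(4m)$ with a large constant $K_0$. Then, with probability at least $1-m^{-2}$,
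\begin{equation}\label{eq:reg}
\tfrac12q(\mathbb S)\le q_m(\mathbb S)\le2q(\mathbb S)\quad\text{for all $\mathbb S$ in the class with } q(\mathbb S)\ge K_0\frac{\log m}m .
\end{equation}
This is the event in Theorem \ref{thm:upper}. We call such a cloud \emph{regular}. Outside Appendix \ref{pf:lower}, all arguments are deterministic and concern regular clouds.

Let $x\in\M$, and let $U$ be an $N\times d$ matrix with orthonormal columns and $|UU^T-P(x)|\le\frac12$. Then $y=U^T(x'-x)$ is a chart on $\M\cap B(x,r_0)$ for a uniform $r_0>0$. Its inverse $\psi$ has uniformly bounded derivatives of each order and satisfies $|y|\le|\psi(y)-x|\le2|y|$. If the range of $U$ is $T_x\M$, we speak of the \emph{tangent chart}. Images of small ellipsoids under $\psi$ belong to the class above. Since $\ep^{d-k/2}\ge K^{d-k/2}\log m/m$, we obtain from \eqref{eq:reg}, for $K$ large:
\begin{equation}\label{eq:count}
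\parbox{0.85\textwidth}{a small ellipsoid in such a chart, of volume $v\ge c\theta^{d/2}\ep^{d-k/2}$, contains between $c'mv$ and $Cmv$ data points.}
\end{equation}
The $k$th largest eigenvalue of $\bar A$ is bounded below on $\M$ when $k\geq1$. Hence, for every $k$,
\begin{equation}\label{eq:det}
\det(\ep B)^{1/2}\ge c\ep^{d-k/2}\quad\text{if } B=U^TA(x)U+\ep I \text{ and } |UU^T-P(x)|\le C\ep^2 .
\end{equation}

\begin{lemma}\label{lem:frame}
The matrices $U_i$ have $d$ columns, and
\[
|\hat P_i-P(x_i)|\le C\ep^2,\qquad \|\hat\nabla v\|\le C\ep^{-1/2}\|v\|,\qquad \|\hat\nabla[f]-[\nabla f]\|\le C\ep^2\|f\|_{C^5}.
\]
Moreover, $\|\hat\tau-[\tau]\|\le C\ep^{3/2}$ and $\|\widehat\dv(\hat\tau-\hat b)-[\kappa]\|\le C\ep$.
\end{lemma}

\begin{proof}
Put $h=\sqrt\ep$, and let $y_j$ be the coordinates of $x_j$ in any of the above charts at $x_i$. Every polynomial $p$ of degree at most four satisfies
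\begin{equation}\label{eq:norming}
|\mathcal I_i|^{-1}\sum_{j\in\mathcal I_i}p(y_j/h)^2\ge c\sup_{|y|\le1}p(y)^2 .
\end{equation}
Indeed, by equivalence of norms, $|p|\ge c\sup_{|y|\le1}|p|$ on some ball of radius $c$ inside $\{|y|\le\frac12\}$. By \eqref{eq:count}, this ball contains a fixed fraction of the points $y_j/h$, $j\in\mathcal I_i$.

Let $\mathcal C$ be the matrix diagonalized in step (i), and let $P=P(x_i)$. Linear $p$ in the tangent chart give $P\mathcal CP\ge ch^2P$. Since $|(I-P)(x_j-x_i)|\le Ch^2$, we also have $|(I-P)\mathcal C|\le Ch^3$ and $|(I-P)\mathcal C(I-P)|\le Ch^4$. By the min-max principle, $d$ eigenvalues are at least $ch^2$ and the others are at most $Ch^4$. The leading unit eigenvectors $u$ satisfy $|(I-P)u|\le Ch$. Thus $\tilde U_i$ has $d$ columns and defines a chart $\psi$.

By \eqref{eq:norming}, the fit is unique and $|g_i(v)|\le Ch^{-1}\|v\|$. It reproduces quartics, so Taylor's formula gives $g_i([f])=D(f\circ\psi)(0)+O(h^4\|f\|_{C^5})$. In particular, $J_i=J+O(h^4)$ with $J=D\psi(0)$. The first three claims now follow from $P=J(J^TJ)^{-1}J^T$ and $\nabla f(x_i)=J(J^TJ)^{-1}D(f\circ\psi)(0)$.

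For a tangent field $w$ we have $\dv w=\sum_l(\nabla w^l)^l$, and $\tau$ is the tangential part of the row-wise divergence of $\bar A$. The inputs $\hat A$ and $\hat b$ have errors $O(h^4)$, and each application of $\hat\nabla$ multiplies an error by at most $C/h$. This proves the last two claims.
\end{proof}

\subsection{A moment problem}

\begin{lemma}\label{lem:cone}
There is $\eta=\eta(d)\in(0,1)$ with the following property. Let $\mathbb Y$ be a finite subset of the closed unit ball of $\R^d$ that meets every closed ball of radius $\eta$ contained in it. Let $\mu_1,\mu_2,\mu_3$ be symmetric tensors of orders $1,2,3$ within distance $\eta$ of $0$, $2I$, $0$. Then there are $r_\zeta\ge0$ with $\sum_{\zeta\in\mathbb Y}r_\zeta\zeta^{\otimes l}=\mu_l$ for $l=1,2,3$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $\eta\to0$. Farkas' lemma gives polynomials $p(\zeta)=\sum_{l=1}^3\sn{c_l,\zeta^{\otimes l}}$ of norm one with $p\ge0$ on $\mathbb Y$ and $\sum_l\sn{c_l,\mu_l}<0$. A limit point is a nonzero polynomial of this form that is nonnegative on the unit ball and has $\tr c_2\le0$. It has a minimum at zero, so $c_1=0$ and $c_2\ge0$. Hence $c_2=0$. Then $p$ is odd and nonnegative, so $p=0$, a contradiction.
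\end{proof}

\subsection{Uniform hypoelliptic estimates}

We use the gradient bounds of Kusuoka and Stroock \cite{KS} in the form proved by Kusuoka \cite{Ku}; see also \cite{CLL} for the statement and \cite{Ku2} for versions with parameters. Here $C_b^\infty$ denotes the smooth functions that are bounded together with all their derivatives.

\begin{theorem}[Kusuoka]\label{thm:KS}
Let $Y_0,\dots,Y_n$ be $C_b^\infty$ vector fields on $\R^D$, and let $Q_t$ be the Markov semigroup of $Y_0+\sum_{a\ge1}Y_a^2$. Let $\mathfrak B$ consist of the fields $[Y_{a_l},[\dots,[Y_{a_1},Y_a]\dots]]$ with $l\ge0$, $a\ge1$ and $a_1,\dots,a_l\ge0$. The weight of such a field is its number of indices, with zeros counted twice. Suppose that the $C_b^\infty$-module generated by $\mathfrak B$ is finitely generated. Then for $X_1,\dots,X_p\in\mathfrak B$ of total weight $w$ there is $C$ with
\[
\|X_1\cdots X_pQ_tg\|\le Ct^{-w/2}\|g\|,\qquad 0<t\le1,\quad g\in C_c^\infty(\R^D).
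\]
\end{theorem}

By truncation, the bound extends to $g\in C_b^\infty$. Now assume (H). Let $W_1,\dots,W_N$ be the gradients on $\M$ of the coordinate functions, so that $\sum_lW_l^2=\Delta$. Denote the fields $V_1,\dots,V_r,\sqrt\ep W_1,\dots,\sqrt\ep W_N$ by $Z_1,\dots,Z_{r+N}$. Then $\G=V_0+\sum_aZ_a^2$. For smooth $F$, put
\[
\sn F_p=\max_{a_1,\dots,a_p}\|Z_{a_1}\cdots Z_{a_p}F\|,\qquad \Ns_s(F)=\max_{0\le j\le3}s^j\|\G^jF\|.
\]

\begin{lemma}\label{lem:apriori}
There are $C>0$ and $\alpha_0\in(0,1)$ such that for all $\ep\in[0,1]$, $s\in(0,1]$ and smooth $F$,
\[
\sn F_p\le Cs^{-p/2}\Ns_s(F)\quad(1\le p\le4),\qquad \|F\|_{C^{\alpha_0}}\le C(\|F\|+\|\G F\|).
\]
\end{lemma}

\begin{proof}
We add two variables. The first, $\vartheta$, makes the estimates uniform in $\ep=\sin^2\vartheta$. The second, $\omega$, randomizes time and so turns the drift into a bracket.

Extend the $V_a$ and $W_l$ to compactly supported fields on $\R^N$. Let $\pi$ be the nearest point projection onto $\M$, and let $\chi_0$ be a cutoff that is supported in a tubular neighborhood and equals one near $\M$. Put $\phi_0=1-\chi_0$ and $\phi_l=\chi_0\cdot(x-\pi(x))^l$ for $1\le l\le N$. By Taylor's formula along normal segments, every $C_b^\infty$ function of $(x,\omega,\vartheta)$ that vanishes on $\M\times\R^2$ is a $C_b^\infty$ combination of the $\phi_l$. With $\varphi=2+\sin\omega$, consider on $\R^{N+2}$ the drift $Y_0=\varphi V_0$ and the noise fields
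\[
\sqrt\varphi\,V_a\ \ (a\ge1),\qquad \sqrt\varphi\,\sin\vartheta\;W_l,\qquad \partial_\omega,\qquad \phi_l\,\partial_{x^{l'}} .
\]
Let $\mathfrak I$ be the module generated by the corresponding family $\mathfrak B$. It is closed under brackets, by the Jacobi and Leibniz identities. It is contained in the module $\mathfrak T$ of all $C_b^\infty$ fields that are tangent to $\M\times\R^2$ and have no $\partial_\vartheta$ component.

The module $\mathfrak I$ contains $V_1,\dots,V_r$. It also contains $V_0$, because $[\partial_\omega,Y_0]=\cos\omega\,V_0$ and $[\partial_\omega,[\partial_\omega,Y_0]]=-\sin\omega\,V_0$. By (H) and compactness, it therefore contains finitely many fields that span every $T_x\M$. From any element of $\mathfrak T$ we can subtract a combination of these fields and $\partial_\omega$ so that the difference vanishes on $\M\times\R^2$. The difference is then a combination of the $\phi_l\partial_{x^{l'}}$. So $\mathfrak I=\mathfrak T$ is finitely generated, and Theorem \ref{thm:KS} applies.

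The diffusion preserves $\M\times\R\times\{\vartheta\}$ and has the generator $\tilde\G=\varphi\G+\partial_\omega^2$ there. Since $\varphi$ does not depend on $x$, its semigroup satisfies
\[
\sn{Q_tg}_p\le Ct^{-p/2}\|g\|,\qquad \|\nabla_xQ_tg\|\le Ct^{-\ell}\|g\|\qquad(0<t\le1)
\]
for some $\ell>0$, uniformly in $\ep$. Regard $F$ as a function of $(x,\omega)$. Then $\tilde\G^jF$ is a combination of $\G F,\dots,\G^jF$ with bounded coefficients depending on $\omega$, so $\|\tilde\G^jF\|\le Cs^{-j}\Ns_s(F)$ for $j\le3$. The first claim follows from the identity
\[
F=Q_s\Big(F-s\tilde\G F+\frac{s^2}2\tilde\G^2F\Big)-\frac12\int_0^st^2Q_t\tilde\G^3F\,dt .
\]
Similarly, $F=Q_sF-\int_0^sQ_t(\varphi\G F)\,dt$ gives $|F(x)-F(x')|\le Cs^{-\ell}|x-x'|\,\|F\|+6s\|\G F\|$. For $|x-x'|\le1$, take $s=|x-x'|^{1/(\ell+1)}$.
\end{proof}

\section{Proofs}

To treat both generators at once, let $L$ be the Markov generator obtained from steps (iii) and (iv) with $b(x_i)$ replaced by bounded vectors $\tilde b_i$ such that
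\begin{equation}\label{eq:input}
|\hat P_i\tilde b_i-\bar b(x_i)|\le C\ep^{3/2}.
\end{equation}
By Lemma \ref{lem:frame}, this covers $L_\ep$. It also covers $L^*_\ep$ without its diagonal correction, if $\Lo$ is replaced by $\Lo^*-\kappa$. This operator has the same diffusion matrix, by \eqref{eq:fwd}. It satisfies (H) if $\Lo$ does, since it equals $-V_0+2\sum_{a\ge1}(\dv V_a)V_a+\sum_{a\ge1}V_a^2$. The diagonal correction is $[\kappa]+O(\ep)$. It therefore suffices to prove Theorem \ref{thm:upper} and Proposition \ref{prop:holder} for $L$ and $\Lo$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{pf:upper}

Fix $i$. We first show that the linear program is feasible. The vector $\beta=\sqrt\ep B_i^{-1/2}U_i^T\tilde b_i$ is bounded, because $B_i\ge\ep I$. The tensors $s_l=|\mathcal N_i|^{-1}\sum_{j\in\mathcal N_i}\xi_{ij}^{\otimes l}$ have norm at most one. Put $\zeta_j=\xi_{ij}/\sqrt\theta$ and try $p_{ij}=\theta/|\mathcal N_i|+r_j/\theta$, where $r_j\ge0$ and $r_j=0$ unless $|\zeta_j|\le1$. The constraints \eqref{eq:LP} become
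\[
\sum_jr_j\zeta_j=\sqrt\theta(\beta-\theta s_1),\qquad \sum_jr_j\zeta_j^{\otimes2}=2I-\theta s_2,\qquad \sum_jr_j\zeta_j^{\otimes3}=-\sqrt\theta s_3 .
\]
For small $\theta$, the right-hand sides are within $\eta$ of $0$, $2I$, $0$. By \eqref{eq:count} and \eqref{eq:det}, every ball of radius $\eta$ in the unit ball contains some $\zeta_j$. Lemma \ref{lem:cone} provides a solution. Its cost is at most $\theta+\theta\sum_jr_j|\zeta_j|^2$. A feasible linear program that is bounded below has a minimizer, and every minimizer satisfies
\begin{equation}\label{eq:m4}
\sum_jp_{ij}|\xi_{ij}|^4\le(2d+1)\theta .
\end{equation}

Now use the chart $\psi$ defined by $U_i$, and write $\tilde f=f\circ\psi$ and $y_j=(\ep B_i)^{1/2}\xi_{ij}$, so that $x_j=\psi(y_j)$. The constraints read
\[
\sum_jL_{ij}y_j=U_i^T\tilde b_i,\qquad \sum_jL_{ij}y_j^{\otimes2}=2B_i,\qquad \sum_jL_{ij}y_j^{\otimes3}=0 .
\]
On the other hand, the chain rule gives
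\[
\G f(x_i)=U_i^T(\bar b+\mathbf n)\cdot D\tilde f(0)+U_i^T(\bar A+\ep P)U_i:D^2\tilde f(0).
\]
Here $\mathbf n$ is the contraction of $\bar A+\ep P$ with the second fundamental form at $x_i$, which is a bounded normal vector. By Lemma \ref{lem:frame} and \eqref{eq:input}, the two coefficients differ from $U_i^T\tilde b_i$ and $B_i$ by $O(\ep^{3/2})$. Taylor's formula therefore yields
\begin{equation}\label{eq:taylor}
|(L[f])_i-\G f(x_i)|\le C\ep^{3/2}\big(\|\nabla f\|+\|\nabla^2f\|\big)+\ep^{-1}\sum_jp_{ij}\sup_{0\le t\le1}\big|D^4\tilde f(ty_j)[y_j^{\otimes4}]\big| .
\end{equation}
Since $|y_j|\le C\sqrt\ep|\xi_{ij}|$, the bound \eqref{eq:m4} shows that the right-hand side is at most $C\ep\|f\|_{C^4}$. Finally, $\|\G f-\Lo f\|=\ep\|\Delta f\|$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}

Let $\delta=c_0\rho_m$, where $c_0\le1$ will be chosen below, and let $m$ be large. The constants $c,C$ do not depend on $c_0$. If $k=d$, put $Q=0$ and $\mathbb X=\M$. Otherwise, let $x_0$ be a point of rank $k$, chosen with $\bar b(x_0)\ne0$ if $k=0$. Let $Q$ be the orthogonal projection of $\R^N$ onto $\ker\bar A(x_0)$, and put $\mathbb X=\M\cap B(x_0,\sqrt\delta)$. In both cases $\tr(Q\bar A)\le C\delta$ on $\mathbb X$. For $k<d$ this holds because the function is smooth, nonnegative and zero at $x_0$.

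\emph{An accurate matrix requires close neighbors.} Suppose that $L$ has error at most $\delta$ on all the monomials. Let $x_i\in\mathbb X$ and $z_j=x_j-x_i$. The test functions below are polynomials with bounded coefficients that vanish at $x_i$, so $L_{ii}$ plays no role. Testing with $|Q(x-x_i)|^2+|x-x_i|^4$ gives
\[
\sum_{j\ne i}L_{ij}\big(|Qz_j|^2+|z_j|^4\big)\le2\tr(Q\bar A(x_i))+C\delta\le C\delta .
\]
If $k\ge1$, testing with $|x-x_i|^2$ gives $\sum_{j\ne i}L_{ij}|z_j|^2\ge2\tr\bar A(x_i)-C\delta\ge c$. Hence some $z_j\ne0$ satisfies $|Qz_j|^2+|z_j|^4\le C\delta|z_j|^2$. If $k=0$, then $Q=I$, and testing with $\bar b(x_0)\cdot(x-x_i)$ gives $\sum_{j\ne i}L_{ij}|z_j|\ge c$. Hence some $z_j\ne0$ satisfies $|z_j|\le C\delta$. In either case, $x_i+\mathbb O$ contains another data point, where
\[
\mathbb O=\{z\in\R^N:|z|\le C\sqrt\delta,\ |Qz|\le C\delta\}.
\]
The same argument applies to $\Lo^*$. Its zeroth order term is not seen by the test functions, and $\bar A(x_0)=0$ implies $\tau(x_0)=0$ because $\bar A\ge0$.

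\emph{Some point has no such neighbor.} We use the second moment method for isolated vertices, cf.\ \cite{Pe}. For $x\in\mathbb X$, the set $\M\cap(x+2\mathbb O)$ lies, in a tangent chart, in a box with $k$ sides $O(\sqrt\delta)$ and $d-k$ sides $O(\delta)$. We use the chart at $x_0$ if $k<d$, and at $x$ if $k=d$. Choosing $c_0$ small, we get
\[
q(x+2\mathbb O)\le Cc_0^{d-k/2}\frac{\log m}m\le a\frac{\log m}m,\qquad a=\frac1{10d}.
\]
Also, $\mu=mq(\mathbb X)\ge cc_0^{d/2}m^{1/(2d)}$, since $1-d/(2d-k)\ge1/(2d)$ for $k<d$. Let $Y$ count the indices $i$ for which $x_i\in\mathbb X$ and $x_i+\mathbb O$ contains no other data point. With $p(x)=q(x+\mathbb O)$,
\[
\mathbf EY=m\int_{\mathbb X}(1-p)^{m-1}\,dq\ge\mu m^{-2a}\to\infty .
\]
If $x'\notin x+2\mathbb O$, then $x+\mathbb O$ and $x'+\mathbb O$ are disjoint, and $1-p(x)-p(x')\le(1-p(x))(1-p(x'))$. Bounding the contribution of the remaining pairs by their probability, we find
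\[
\mathbf E[Y(Y-1)]\le(1+o(1))(\mathbf EY)^2+a\mu\log m=(1+o(1))(\mathbf EY)^2,
\]
where the last step uses $4a<1/(2d)$. By Chebyshev's inequality, $Y>0$ with probability tending to one. On this event no matrix has error at most $\delta$. \qed

\subsection{Proof of Proposition \ref{prop:holder}}\label{pf:holder}

We first collect the properties of $L$ that are needed.

\begin{lemma}\label{lem:struct}
There are a linear map $E:\R^m\to C^\infty(\M)$ with $\|Ev\|\le\|v\|$ and a number $\gamma=c\theta/\ep$, with $c\le1$, such that for all smooth $F$ and $s\in[\ep,1]$,
\begin{align}
\|L[F]-[\G F]\|&\le C\theta s^{-1}\Ns_s(F),\label{eq:C1}\\
\|E[F]-F\|&\le C\sqrt{\ep/s}\;\Ns_s(F),\label{eq:C2}\\
\|\G^jEv\|&\le C\ep^{-j}\|v\|\qquad(j=1,2).\label{eq:C3}
\end{align}
Moreover, with $Sv=[Ev]$, the matrix $L-\gamma(S-I)$ is a Markov generator.
\end{lemma}

\begin{proof}
Consider a chart at $x$ with $|UU^T-P(x)|\le C\ep^2$, and let $B=U^TA(x)U+\ep I$. Let the columns of $\Sigma(y)$ be the fields $Z_a$ in this chart. Since $\bar A=\sum_{a\ge1}V_aV_a^T$, we have $\Sigma(0)\Sigma(0)^T=B+O(\ep^2)\ge B/2$. For $|y|\le C\sqrt\ep$, we also have $|\Sigma(y)-\Sigma(0)|\le C\sqrt\ep$ and $\Sigma(y)\Sigma(y)^T\ge c\ep I$. Therefore, for all $w$,
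\[
|B^{1/2}w|\le C\big(|\Sigma(y)^Tw|+\sqrt\ep|w|\big)\le C|\Sigma(y)^Tw| .
\]
It follows that for each such $y$ and each $\xi$,
\begin{equation}\label{eq:span}
(\ep B)^{1/2}\xi=\sqrt\ep\sum_au_aZ_a(y)\quad\text{for some $u$ with } |u|\le C|\xi| .
\end{equation}

\emph{Proof of \eqref{eq:C1}.} The $W_l$ span the tangent spaces, so $\|\nabla F\|+\|\nabla^2F\|\le C\ep^{-1}(\sn F_1+\sn F_2)$. By Lemma \ref{lem:apriori} and $\sqrt\ep\le\theta$, the first term in \eqref{eq:taylor} is at most $C\theta s^{-1}\Ns_s(F)$. For the second term, let $X_1,\dots,X_4$ be among the $Z_a$. In the chart, the product rule gives
\[
D^4\tilde F[X_1,X_2,X_3,X_4]=X_1X_2X_3X_4F-\sum_{l<l'}X_{n}X_{n'}(D_{X_l}X_{l'})F+O\big(\|\nabla F\|+\|\nabla^2F\|\big),
\]
where $n<n'$ are the two indices other than $l,l'$, and $D_{X_l}X_{l'}$ is the directional derivative in the chart. This vector field is $\ep^{-1/2}$ times a combination of the $Z_a$ with uniformly smooth coefficients. Hence, by Lemma \ref{lem:apriori} and $s\ge\ep$,
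\[
\big|D^4\tilde F[X_1,\dots,X_4]\big|\le C\big(\sn F_4+\ep^{-1/2}\sn F_3+\ep^{-1}\sn F_2+\ep^{-1}\sn F_1\big)\le\frac C{\ep s}\Ns_s(F).
\]
Apply \eqref{eq:span} at the point $ty_j$ to obtain $|D^4\tilde F(ty_j)[y_j^{\otimes4}]|\le C\ep s^{-1}|\xi_{ij}|^4\Ns_s(F)$. Now \eqref{eq:taylor} and \eqref{eq:m4} give \eqref{eq:C1}.

\emph{Definition of $E$.} Put $\Lambda(x)=\bar A(x)+\ep I_N$ and $\varrho(x,x')=\ep^{-1}(x-x')^T\Lambda(x)^{-1}(x-x')$. Fix a smooth $\chi$ with values in $[0,1]$ that equals one on $(-\infty,\frac14]$ and zero on $[\frac12,\infty)$. Define
\[
Ev(x)=\frac{\sum_j\chi(\varrho(x,x_j))v_j}{\sum_j\chi(\varrho(x,x_j))} .
\]
If $\varrho(x,x')\le\frac12$, then $|x-x'|\le C\sqrt\ep$. Use the tangent chart at $x$, with matrices $U$ and $B$, and put $\zeta=(\ep B)^{-1/2}y$. The normal part of $\psi(y)-x$ is $O(|y|^2)=O(\ep|\zeta|^2)$, so
\[
|\zeta|^2\le\varrho(x,\psi(y))\le|\zeta|^2+C|\zeta|^4 .
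\]
By \eqref{eq:count}, the denominator of $Ev(x)$ and the number of $j$ with $\varrho(x,x_j)\le\frac12$ are both comparable to $m\det(\ep B)^{1/2}$. Integrating along segments in the chart and using \eqref{eq:span}, we get $|F(x_j)-F(x)|\le C\sqrt\ep\sn F_1$ for these $j$. Together with Lemma \ref{lem:apriori}, this proves \eqref{eq:C2}.

At $x=x_i$ we can choose $U$ with $|U-U_i|\le C\ep^2$. Then $|B-B_i|\le C\ep^2$, and $\varrho(x_i,x_j)\le\frac12$ implies $|\xi_{ij}|\le2^{-1/2}+C\ep\le1$. By \eqref{eq:count}, $|\mathcal N_i|$ is comparable to the denominator. Hence $S_{ij}\le C/|\mathcal N_i|$ for $j\in\mathcal N_i$, and $S_{ij}=0$ otherwise. The lower bound on the $p_{ij}$ gives $L_{ij}\ge\gamma S_{ij}$ for $j\ne i$, if $c$ is small. This is the last claim of the lemma.

\emph{Proof of \eqref{eq:C3}.} Give a product $X$ of fields $Z_a$ and $V_0$ the weight $w$ obtained by counting each $Z_a$ once and each $V_0$ twice. Fix a point with $\varrho(x,x_j)\le\frac12$, and let $H$ be the constant matrix $\Lambda^{-1/2}$ at this point. Near it,
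\[
\varrho(\cdot,x_j)=\hat z^T\hat\Lambda^{-1}\hat z,\qquad \hat z=\ep^{-1/2}H(\cdot-x_j),\quad \hat\Lambda=H\Lambda H .
\]
At the point we have $\hat\Lambda=I$ and $|\hat z|\le1$. We claim that $|X\hat z|+|X\hat\Lambda|\le C\ep^{-w/2}$ there, for $1\le w\le4$. For $w\ge2$ this follows from $|H|\le\ep^{-1/2}$. For $w=1$ it follows from $|HZ_a|\le1$ and from $\Lambda=\sum_{a\ge1}V_aV_a^T+\ep I_N$. The product and chain rules now give $|X\chi(\varrho(\cdot,x_j))|\le C\ep^{-w/2}$. The quotient rule and the counts above give $\|XEv\|\le C\ep^{-w/2}\|v\|$. Since $\G^j$ is a sum of products of weight $2j$, this proves \eqref{eq:C3}.
\end{proof}

We turn to the proposition, for which we may take $v$ real. The resolvents $R_s=(1-s\G)^{-1}$ and $\hat R_s=(1-sL)^{-1}$ are contractions, and $R_s$ preserves smoothness because $\G$ is elliptic. Put
\[
T_s=R_s^3,\qquad e_s(v)=\|v-[T_sEv]\| .
\]
Since $s\G R_s=R_s-1$, we have $\|\G T_sg\|\le2s^{-1}\|g\|$ and $\Ns_s(T_sg)\le8\|g\|$. For small $\theta$, \eqref{eq:C1} then gives
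\begin{equation}\label{eq:LT}
\|L[T_sg]\|\le3s^{-1}\|g\|\qquad(\ep\le s\le1).
\end{equation}
Our goal is the inequality
\begin{equation}\label{eq:P}
e_s(v)\le\tfrac14\|v\|+5s\|Lv\|\qquad\text{for all $v$ and all } s\in[1/\gamma,1].
\end{equation}

\emph{Step 1: changing the scale.} For all smooth $F$ and $s,s'\in[\ep,1]$,
\begin{equation}\label{eq:T}
e_s(v)\le3s\|Lv\|+2\|v-[F]\|+C\Big(\theta\frac s{s'}+\sqrt{\frac\ep{s'}}\Big)\Ns_{s'}(F).
\end{equation}
To see this, split
\[
v-[T_sEv]=(v-\hat R_s^3v)+\hat R_s^3(v-[F])+\big(\hat R_s^3[F]-[T_sF]\big)+[T_s(F-Ev)].
\]
The first two terms have norms at most $3s\|Lv\|$ and $\|v-[F]\|$. The last has norm at most $\|F-E[F]\|+\|v-[F]\|$, to which we apply \eqref{eq:C2}. For the third, use three times the identity
\[
\hat R_s[F]-[R_sF]=s\hat R_s\big(L[R_sF]-[\G R_sF]\big),
\]
together with \eqref{eq:C1} and $\Ns_{s'}(R_sF)\le\Ns_{s'}(F)$. This proves \eqref{eq:T}.

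\emph{Step 2: the smallest scales.} Let $F=R_{1/\gamma}Ev$ and $s'=\ep\theta^{-1/3}\in[\ep,1]$. For $j=1,2,3$ we have $\G^jF=\gamma(R_{1/\gamma}-1)\G^{j-1}Ev$. By \eqref{eq:C3}, this has norm at most $C\theta\ep^{-j}\|v\|$. Hence $\Ns_{s'}(F)\le C\|v\|$. From $\G F=\gamma(F-Ev)$ we get
\[
(\gamma S-L)(v-[F])=-Lv+\gamma\big[F-E[F]\big]+\big(L[F]-[\G F]\big).
\]
By Lemma \ref{lem:struct}, $\gamma S-L$ is $\gamma I$ minus a Markov generator, so its inverse has norm at most $1/\gamma$. Using \eqref{eq:C1} and \eqref{eq:C2} at the scale $s'$, we obtain
\[
\|v-[F]\|\le\gamma^{-1}\|Lv\|+C\theta^{1/6}\|v\| .
\]
For $1/\gamma\le s\le\min\{1000/\gamma,1\}$ we have $\theta s/s'\le C\theta^{1/3}$. Thus \eqref{eq:T} gives $e_s(v)\le5s\|Lv\|+C\theta^{1/6}\|v\|$. For small $\theta$, this proves \eqref{eq:P} in this range.

\emph{Step 3: induction over scales.} Let $1000/\gamma<s\le1$, and suppose that \eqref{eq:P} holds on $[1/\gamma,s/2]$. Put $s_1=s/2$, $s_2=s/1000$ and
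\[
F_1=T_{s_1}Ev,\qquad v_1=v-[F_1],\qquad F_2=T_{s_2}Ev_1,\qquad F=F_1+F_2 .
\]
By \eqref{eq:P} and \eqref{eq:LT}, $\|v_1\|\le\frac14\|v\|+5s_1\|Lv\|$ and $\|Lv_1\|\le\|Lv\|+3s_1^{-1}\|v\|$. Applying \eqref{eq:P} again, now to $v_1$, gives
\[
\|v-[F]\|\le\tfrac14\|v_1\|+5s_2\|Lv_1\|\le\big(\tfrac1{16}+\tfrac3{100}\big)\|v\|+\big(\tfrac58+\tfrac1{200}\big)s\|Lv\| .
\]
Since $\|v_1\|\le2\|v\|$, we have $\Ns_{s_2}(F)\le24\|v\|$. Also, $\ep/s_2\le\ep\gamma\le\theta$. Now \eqref{eq:T} with $s'=s_2$ yields
\[
e_s(v)\le\big(0.185+C\sqrt\theta\big)\|v\|+4.26\,s\|Lv\| .
\]
The constant $C$ does not depend on $s$, so for small $\theta$ this is \eqref{eq:P}. Each step doubles the range of scales, and \eqref{eq:P} follows on all of $[1/\gamma,1]$.

\emph{Step 4: iteration.} Put $t_n=500^{-n}$, and let $n_*$ be the first index with $t_{n_*}<1/\gamma$. Starting from $v_0=v$, define for $n<n_*$
\[
F_n=T_{t_n}Ev_n,\qquad v_{n+1}=v_n-[F_n],
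\]
and let $a_n=\|v_n\|+20t_n\|Lv_n\|$. By \eqref{eq:P} and \eqref{eq:LT}, $a_{n+1}\le(\frac14+\frac{60}{500})a_n\le a_n/2$. We have $\|F_n\|\le a_n$, and Lemma \ref{lem:apriori} gives $\|F_n\|_{C^{\alpha_0}}\le Ca_n/t_n$. Choose $\alpha>0$ with $500^{\alpha/\alpha_0}<2$. By interpolation, $\|F_n\|_{C^\alpha}\le C2^{-n}500^{n\alpha/\alpha_0}a_0$, which is summable. The proposition follows with $F=\sum_{n<n_*}F_n$ and $w=v_{n_*}$, because $\|w\|\le2^{-n_*}a_0\le\gamma^{-\alpha}a_0$ and $\theta$ is fixed. \qed

\subsection{Proof of Theorem \ref{thm:spec}}\label{pf:spec}

The remaining argument follows the standard theory of discretely compact approximation \cite{Ch}. We write it for $\Lo$ and $L_\ep$; it applies verbatim to $\Lo^*$ and $L^*_\ep$, which differ from Markov generators by bounded multiplication operators. Functions are now complex, and constants may depend on $\theta$, $\lambda$, $\Gamma$ and $\Omega$.

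The semigroup of $\Lo$ preserves $C^\infty(\M)$, so this space is a core. Lemma \ref{lem:apriori} with $\ep=0$ then shows that the resolvent is compact. Generalized eigenfunctions are smooth by H\"ormander's theorem \cite{Ho}, according to which $\Lo-z$ is hypoelliptic under (H).

Consider any sequence of regular clouds and parameters $\ep\ge K\rho_m$ with $\ep\to0$. Write $v_\ep\to F$ if $F\in C(\M)$ and $\|v_\ep-[F]\|\to0$. The clouds become dense by \eqref{eq:count}, so in this case $\|v_\ep\|\to\|F\|$. We use two facts.
\begin{enumerate}[(1)]
\item If $\|v_\ep\|+\|L_\ep v_\ep\|$ is bounded, then a subsequence of $v_\ep$ converges. This follows from Proposition \ref{prop:holder} and the Arzel\`a--Ascoli theorem.
\item If $v_\ep\to F$ and $L_\ep v_\ep\to g$, then $F$ is in the domain of $\Lo$ and $\Lo F=g$. To see this, fix a large real $\mu$, so that $\|(\mu-L_\ep)^{-1}\|\le1$. Theorem \ref{thm:upper} gives $(\mu-L_\ep)^{-1}[h]\to(\mu-\Lo)^{-1}h$ for $h\in(\mu-\Lo)C^\infty(\M)$, and by density for all continuous $h$. Take $h=\mu F-g$.
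\end{enumerate}

If (a) failed for every choice of $C$ and $\ep_1$, there would be such a sequence with $z_\ep\to z\in\Omega$, $\|v_\ep\|=1$ and $(z_\ep-L_\ep)v_\ep\to0$. By (1) and (2), $z$ would be an eigenvalue of $\Lo$. This proves (a). Combining (a), (1) and (2) gives $(z-L_\ep)^{-1}[g]\to(z-\Lo)^{-1}g$ for continuous $g$ and $z\in\Gamma$. By dominated convergence along $\Gamma$,
\begin{equation}\label{eq:proj}
\Pi_\ep[g]\to\Pi g,
\end{equation}
where $\Pi$ is the spectral projection of $\Lo$ onto $\mathcal E$.

For $\psi\in\mathcal E$ and $z\in\Gamma$, the function $\phi=(z-\Lo)^{-1}\psi$ lies in the finite-dimensional space $\mathcal E$, so $\|\phi\|_{C^4}\le C\|\psi\|$. By (a) and Theorem \ref{thm:upper},
\[
(z-L_\ep)^{-1}[\psi]-[\phi]=(z-L_\ep)^{-1}\big(L_\ep[\phi]-[\Lo\phi]\big)=O(\ep\|\psi\|).
\]
Integration over $\Gamma$ gives the estimate in (c). For small $\ep$, the map $\Phi_\ep\psi=\Pi_\ep[\psi]$ therefore satisfies $\|\Phi_\ep\psi\|\ge\frac12\|\psi\|$ on $\mathcal E$.

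Suppose that $\Phi_\ep$ is not onto the range of $\Pi_\ep$ along a sequence. Then this range contains unit vectors $v_\ep$ at distance one from $\Phi_\ep\mathcal E$. By (a), the vectors $L_\ep v_\ep=\frac1{2\pi i}\oint_\Gamma z(z-L_\ep)^{-1}v_\ep\,dz$ are bounded. So $v_\ep\to F$ along a subsequence. By \eqref{eq:proj}, both $v_\ep=\Pi_\ep v_\ep$ and $\Phi_\ep\Pi F$ converge to $\Pi F$. This contradiction proves (c) and the count in (b).

Finally, $L_\ep\Phi_\ep\psi-\Phi_\ep\Lo\psi=\Pi_\ep(L_\ep[\psi]-[\Lo\psi])=O(\ep\|\psi\|)$ for $\psi\in\mathcal E$. Hence the operator $M_\ep=\Phi_\ep^{-1}L_\ep\Phi_\ep$ on $\mathcal E$, whose eigenvalues are $\lambda_1,\dots,\lambda_n$, equals $\Lo|_{\mathcal E}+O(\ep)$. Taking traces gives the first estimate in (b). Since $(\Lo|_{\mathcal E}-\lambda)^\nu=0$, we have $(M_\ep-\lambda)^\nu=O(\ep)$, which gives the second. \qed

\end{appendices}

\end{document}
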